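\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Ent}{{\mathscr M(\psi)}_{\mathcal D}^C}
\newcommand{\ot}{\otimes}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tB}{\widetilde B}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{Structure theorems for entwined modules over Galois extensions of linear categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a coalgebra $C$ coact on the morphism spaces of a small linear category $\D$, with coinvariants $\E$. We give necessary and sufficient conditions for entwined modules to be equivalent to $\E$-modules, with no cleftness or bijectivity assumption. In particular, a faithfully flat $C$-Galois extension over a field is always projective. We then show that the other criteria in Schneider's structure theorem do not extend, even to algebras. We construct a Hopf algebra with bijective antipode that is left faithfully flat, but not right flat, over a coideal subalgebra, and a non-flat Hopf module over a two-sided faithfully flat coideal subalgebra. These answer questions of Skryabin and of Masuoka. We also construct a non-flat Hopf--Galois extension that is injective as a comodule.
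\end{abstract}

\noindent{\bf MSC(2020) Subject Classification:} 16T05, 16T15, 18E05

\section{Introduction}

Our aim is to determine exactly when entwined modules over a linear category descend to its subcategory of coinvariants. The model is a principal bundle $X\to Y$ for an affine group scheme $G$, where equivariant quasi-coherent sheaves on $X$ are the same as quasi-coherent sheaves on $Y$.

\smallskip
In algebraic terms, let $H$ be a Hopf algebra with bijective antipode over a field $K$, let $A$ be a right $H$-comodule algebra with coinvariants $B$, and let $can:A\ot_BA\to A\ot H$ be the canonical map. Then the following are equivalent:
\begin{itemize}\itemsep0pt
\item[(S1)] $-\ot_BA$ is an equivalence from right $B$-modules to relative Hopf modules;
\item[(S2)] $can$ is bijective and $A$ is a faithfully flat left $B$-module;
\item[(S3)] $can$ is bijective and $A$ is a faithfully flat right $B$-module;
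\item[(S4)] $can$ is surjective and $A$ is an injective comodule;
\item[(S5)] $can$ is bijective and $A$ is \emph{equivariantly projective}, i.e., the product $B\ot A\to A$ has a left $B$-linear, colinear section.
\end{itemize}
The first four conditions come from Schneider \cite[Theorem I]{Sc}. For the fifth, see Schauenburg and Schneider \cite[Theorem 5.6]{SS} and Brzezi\'nski and Hajac \cite{BH}.

\smallskip
We work in the setting of Balodi, Banerjee and Ray \cite{BBR}. Thus $\D$ is a small $K$-linear category, each $\Hom_\D(X,Y)$ has a right coaction $\rho$ of a coalgebra $C$, and $\E$ is the subcategory of $C$-coinvariants. We call an entwining $\psi$ \emph{compatible} if it makes every $\Hom_\D(-,Y)$ an entwined module. There is then an induction functor
\[
\mathscr L:Mod\text{-}\E\longrightarrow\Ent .
\]
By \cite[Theorem 5]{BBR}, $\mathscr L$ is an equivalence if the extension is $C$-Galois and \emph{cleft}, meaning that there is a convolution invertible collection of colinear maps $\Phi_{XY}:C\to\Hom_\D(X,Y)$.

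\smallskip
We replace $\Phi$ by data that are necessary as well as sufficient. A \emph{connection} is a collection of linear maps $\ell_X:C\to\bigoplus_Z\Hom_\D(Z,X)\ot\Hom_\D(X,Z)$, written $\ell_X(c)=c^{[1]}\ot c^{[2]}$, such that
\begin{align}
c^{[1]}\rho(c^{[2]})&=id_X\ot c,\label{C1}\\
s_X(f):=f\sw0\,\ell_X(f\sw1)&\in\textstyle\bigoplus_Z\Hom_\E(Z,Y)\ot\Hom_\D(X,Z)\label{C2}
\end{align}
for all $c\in C$ and $f\in\Hom_\D(X,Y)$. A \emph{trace} is a collection of linear maps $\lambda_X:C\to\End_\D(X)$ such that
\begin{equation}\label{T}
t_X(f):=f\sw0\,\lambda_X(f\sw1)\in\Hom_\E(X,Y)
\end{equation}
for all $f\in\Hom_\D(X,Y)$, and such that $id_X$ is a value of $t_X$.

\begin{thm}\label{I} (see \ref{main})
For any $\D$, $C$ and $\rho$ as above, the following are equivalent:
\begin{itemize}\itemsep0pt
\item[(i)] There is a compatible entwining for which $\mathscr L$ is an equivalence.
\item[(ii)] $\D$ is $C$-Galois over $\E$ and $\bigoplus_X\Hom_\D(X,-)$ is a faithfully flat left $\E$-module.
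\item[(iii)] $\D$ is $C$-Galois over $\E$ and each $\Hom_\D(X,-)$ is a projective left $\E$-module having $\Hom_\E(X,-)$ as a direct summand.
\item[(iv)] There exist a connection and a trace.
\end{itemize}
\end{thm}

The equivalence of (i) and (ii) is faithfully flat descent, which is well known (see \cite[Theorem 5.6]{Br1}, \cite{EG}). Connections adapt the known description of projective Galois extensions by splittings of the canonical map (see \cite[\S2]{SS}, \cite[\S4]{Br2}). The new implication is (ii)$\Rightarrow$(iii). It was known for coideal subalgebras \cite{MW} and for Hopf--Galois extensions \cite{SS}, in both cases with bijective antipode. We derive it from a noncommutative form of the descent argument of Raynaud and Gruson \cite{RG}, \cite{Pe}.

\smallskip
Schauenburg and Schneider \cite[Introduction]{SS} single out two properties of a Galois extension: equivariant projectivity, and injectivity of all Hopf modules as comodules. They leave open how generally either one holds, even for quantum homogeneous spaces. Our second result identifies the two.

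\begin{thm}\label{II} (see \ref{equi})
Suppose that the conditions of Theorem \ref{I} hold and that $K$ is perfect. Then all entwined modules are objectwise injective $C$-comodules if and only if each $\Hom_\D(X,-)$ is equivariantly projective over $\E$.
\end{thm}

One would like to complete Theorem \ref{I} by the analogues of (S3), (S4) and (S5), at least for bijective $\psi$. For coideal subalgebras, this leads to two known questions. Masuoka \cite[Question 1.9]{Ma} asked whether relative Hopf modules over a faithfully flat coideal subalgebra are always projective. Skryabin \cite[Introduction]{Sk1} restated this question under two-sided faithful flatness, and settled it when a finite global dimension is assumed \cite[Theorem 8.6]{Sk1}. He also asked whether faithful flatness over a coideal subalgebra is left-right symmetric when the antipode is bijective. Both answers are negative.

\begin{thm}\label{III} (see \ref{sphere} and \ref{onesided})
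Suppose that $q\in K^\times$ is not a root of unity.
\begin{itemize}\itemsep0pt
\item[(a)] The Hopf algebra $H=\mathcal O_q(SL_2)$ is a coalgebra Galois extension of a left coideal subalgebra $B$, faithfully flat on both sides, which is not equivariantly projective. Some relative Hopf module is not flat over $B$.
\item[(b)] There are a Hopf algebra $\tH$ with bijective antipode and a left coideal subalgebra $\tB$ such that $\tH$ is left faithfully flat, but not right flat, over $\tB$. The extension is Galois for $\tC=\tH/\tB^+\tH$, but $\tH$ is not an injective right $\tC$-comodule.
\end{itemize}
\end{thm}

Hence (S1) implies none of (S3), (S4), (S5) for bijective entwinings. Skryabin's examples \cite[Corollary 1.4]{Sk2} show that (S4) does not imply (S1) for quotient coalgebras. Our last result shows that this fails for Hopf--Galois extensions too, once the antipode is arbitrary, as it is allowed to be in \cite{BBR}.

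\begin{thm}\label{IV} (see \ref{nonflat})
Over any field, there are a Hopf algebra $H$ and an $H$-Galois extension $B\subseteq A$ such that $A$ is an injective $H$-comodule but not a flat left $B$-module.
\end{thm}

We do not decide whether (S1) implies (S4) for comodule algebras over a Hopf algebra with non-bijective antipode.

\smallskip
\textbf{Notations:} Unadorned tensor products are over $K$, and $C\neq0$. We write $\Delta(c)=c\sw1\ot c\sw2$ and $\rho(m)=m\sw0\ot m\sw1$. An element written to the left of a tensor multiplies its first factor. Comodules are right comodules unless stated otherwise, $\Hom^C$ denotes colinear maps, and $S$ is the antipode. We use freely that injective comodules are the direct summands of sums of copies of $C$, and that the cotensor product $\square_C$ with such a comodule is exact.

\section{Entwined modules and descent of projectivity}

Set $A=\bigoplus_{X,Y}\Hom_\D(X,Y)$, with composition as product and with orthogonal idempotents $1_X=id_X$. Right $\D$-modules are the right $A$-modules $M$ with $M=\bigoplus_XM1_X$. All modules, left or right, will be of this kind. We have $\Hom_\D(-,Y)=1_YA$ and $\Hom_\D(X,-)=A1_X$. The category $\E$ has the same objects as $\D$ and corresponds to the ring
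\[
B=\{b\in A\mid\rho(ba)=b\rho(a)\text{ for all }a\in A\}.
\]
The extension is \emph{$C$-Galois} if $can:A\ot_BA\to A\ot C$, $g\ot f\mapsto g\rho(f)$, is bijective.

\smallskip
We refer to \cite[\S2]{BBR} for the axioms of an entwining $\psi(c\ot f)=f_\psi\ot c^\psi$. For a right $A$-module $M$, the space $M\ot C$ is a right $A$-module by $(m\ot c)f=mf_\psi\ot c^\psi$. An \emph{entwined module} is a right $A$-module $M$ with a coaction on each $M1_X$ such that $\rho:M\to M\ot C$ is $A$-linear. We recall the following from \cite[Lemma 2.5, Proposition 2.9, Lemma 3.1, Theorem 4]{BBR}.
\begin{itemize}\itemsep0pt
\item The category $\Ent$ is abelian. Kernels, cokernels and direct sums are computed on the underlying vector spaces. The forgetful functor to $A$-modules has right adjoint $-\ot C$.
\item For a comodule $V$, the module $V\ot1_XA$ is entwined, with coaction $v\ot f\mapsto v\sw0\ot\psi(v\sw1\ot f)$. These objects, for finite dimensional $V$, generate $\Ent$.
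\item A $C$-Galois extension has a unique compatible entwining.
\end{itemize}
Restriction to $V\ot1_X$ gives, for any entwined module $M$,
\begin{equation}\label{ind}
\Hom_{\Ent}(V\ot1_XA,M)\cong\Hom^C(V,M1_X).
\end{equation}
For compatible $\psi$, the functor $\mathscr L=-\ot_BA$ has right adjoint $M\mapsto M^{co}$, where
\[
M^{co}1_Y=\Hom_{\Ent}(1_YA,M)=\{m\in M1_Y\mid\rho(m)=m\rho(1_Y)\}.
\]
In particular $A^{co}=B$. We include the standard descent argument for completeness.

\begin{lemma}\label{descent}
Let $\psi$ be a compatible entwining.
\begin{itemize}\itemsep0pt
\item[(a)] If the extension is $C$-Galois and $A$ is left flat over $B$, then every counit $M^{co}\ot_BA\to M$ is bijective.
\item[(b)] $\mathscr L$ is an equivalence if and only if the extension is $C$-Galois and $A$ is left faithfully flat over $B$.
\item[(c)] If the objects $1_YA$ are projective and generate $\Ent$, then $\mathscr L$ is an equivalence.
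\end{itemize}
\end{lemma}

\begin{proof}
(a) The module $M^{co}$ is the kernel of the right $B$-linear map $\partial:M\to M\ot C$ given by $\partial(m)=\rho(m)-m\rho(1_Y)$ on $M1_Y$. For each right $A$-module $P$, the map $can_P=P\ot_Acan:P\ot_BA\to P\ot C$ is bijective. For $m\in M1_Y$ and $f\in1_YA$, we have
\[
can_{M\ot C}(\partial(m)\ot f)=\rho(mf\sw0)\ot f\sw1-m\rho(f\sw0)\ot f\sw1=(\rho\ot id-id\ot\Delta)\,can_M(m\ot f).
\]
By flatness, $can_M$ therefore maps $M^{co}\ot_BA$ bijectively onto $\ker(\rho\ot id-id\ot\Delta)=\rho(M)$. On this subspace, $can_M(m\ot f)=\rho(mf)$. This proves (a).

(b) If $\mathscr L$ is an equivalence, it is exact and faithful, so $A$ is faithfully flat. Also $(A\ot C)^{co}\cong A$ by adjunction, and the counit at $A\ot C$ is $can$. Conversely, the counit is invertible by (a). Hence the unit becomes invertible after applying $\mathscr L$, and so it is invertible by faithful flatness.

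(c) Both adjoint functors preserve cokernels and direct sums. The unit is invertible at each $1_YB$ and the counit at each $1_YA$. Every object of either category has a presentation by sums of these.
\end{proof}

For the rest of this section, $A$ is assumed to be left faithfully flat over $B$. For a left $B$-module $M$, we write $\widehat M=A\ot_BM$, and similarly for morphisms. This functor need not be exact. We call $M$ \emph{finite free} if it is a finite direct sum of modules $B1_X$.

\begin{lemma}\label{factor}
Let $v:F\to F'$ and $w:F\to F''$ be morphisms of finite free left $B$-modules. If $\widehat v$ factors through $\widehat w$, then $v$ factors through $w$.
\end{lemma}

\begin{proof}
We may take $F'=B1_X$. Put $F^*=\Hom_B(F,B)$, so that $F^*\ot_BA=\Hom_A(\widehat F,A)$. Let $N$ be the cokernel of $w^*:F''^*\to F^*$, and let $n\in N1_X$ be the class of $v$. By assumption, $n\ot1_X=0$ in $N\ot_BA$. By flatness, $nB\ot_BA$ is isomorphic to its image $(n\ot1_X)A=0$. Hence $n=0$.
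\end{proof}

\begin{prop}\label{proj}
Let $M$ be a flat left $B$-module such that $\widehat M=\bigoplus_{i\in I}Q_i$, where each $Q_i$ is a finitely generated projective $A$-module. Then $M$ is projective.
\end{prop}

\begin{proof}
For $J\subseteq I$, put $Q_J=\bigoplus_{i\in J}Q_i$ and let $\pi_J:\widehat M\to Q_J$ be the projection. Call a submodule $N\subseteq M$ \emph{adapted} if it is pure and $\widehat N=Q_J$ for some $J$. We first show that if $M\ne0$, then it has a nonzero projective adapted submodule.

By Lazard's theorem for modules over a small category \cite{OR}, $M$ is the direct limit of a directed system of finite free modules $F_\alpha$, with structure maps $u_\alpha:F_\alpha\to M$. We choose terms $F_0,F_1,\dots$ of this system, starting with $u_0\neq0$. Given $F_n$, take a finite set $J_n$ with $\widehat u_n(\widehat F_n)\subseteq Q_{J_n}$. The modules $Q_{J_n}$ and $\widehat F_n$ are finitely presented and $\widehat M=\varinjlim\widehat F_\alpha$. Hence there are a transition map $v_n:F_n\to F_{n+1}$ and a map $g_n:Q_{J_n}\to\widehat F_{n+1}$ such that $\widehat u_{n+1}g_n$ is the inclusion and $g_n\widehat u_n=\widehat v_n$. For any transition map $w:F_n\to F_\alpha$, we get $\widehat v_n=g_n\pi_{J_n}\widehat u_\alpha\widehat w$. By Lemma \ref{factor},
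\begin{equation}\label{ML}
v_n\text{ factors through every transition map }F_n\to F_\alpha .
\end{equation}

Put $N=\varinjlim F_n$ and let $P$ be a right $B$-module. An element of $P\ot_BF_n$ that vanishes in $P\ot_BM$ is killed by a transition map, and hence by $v_n$. Thus $N$ is a nonzero pure submodule of $M$. By construction, $\widehat N=Q_J$ for $J=\bigcup J_n$. For any left $B$-module $E$, \eqref{ML} shows that the image of $\Hom_B(F_m,E)$ in $\Hom_B(F_n,E)$ is the same for all $m>n$. These inverse sequences thus satisfy the Mittag-Leffler condition. Hence $\Hom_B(N,-)=\varprojlim\Hom_B(F_n,-)$ is exact, and $N$ is projective.

We now build a well-ordered chain of adapted submodules $M_\beta$, with $M_0=0$ and with unions at limit ordinals. If $M_\beta\ne M$ and $\widehat M_\beta=Q_J$, then $M/M_\beta$ is flat and $A\ot_B(M/M_\beta)=Q_{I\setminus J}$. Let $M_{\beta+1}/M_\beta$ be a nonzero projective adapted submodule of $M/M_\beta$. Then $M/M_{\beta+1}$ is flat, and $M_{\beta+1}$ is adapted. The chain reaches $M$, and its successive quotients are projective. Therefore $M$ is their direct sum.
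\end{proof}

\section{Categorical Galois extensions and connections}

For a left $B$-module $P$, put $G(P)=\bigoplus_ZB1_Z\ot1_ZP$. This is a projective left $B$-module, and the action gives an epimorphism $\mu:G(P)\to P$.

\subsection{Conditions for the equivalence}

\begin{theorem}\label{main}
Conditions (i)--(iv) of Theorem \ref{I} are equivalent.
\end{theorem}

\begin{proof}
A $C$-Galois extension has a compatible entwining, so (i)$\Leftrightarrow$(ii) is Lemma \ref{descent}(b).

\smallskip
(ii)$\Rightarrow$(iii). The left $B$-module $A1_X$ is flat, and $A\ot_BA1_X\cong A1_X\ot C$ is a direct sum of copies of the left $A$-module $A1_X$. By Proposition \ref{proj}, $A1_X$ is projective over $B$. A dual basis gives finitely many $B$-linear maps $\varphi_j:A1_X\to B$ and elements $a_j\in A$ with $1_X=\sum_j\varphi_j(1_X)a_j$. The right module $N=1_XB/\sum_j\varphi_j(1_X)B$ then satisfies $N\ot_BA=0$, so $N=0$. Write $1_X=\sum_j\varphi_j(1_X)b_j$ with $b_j\in B1_X$. The map $f\mapsto\sum_j\varphi_j(f)b_j$ is a $B$-linear retraction of $A1_X$ onto $B1_X$.

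\smallskip
(iii)$\Rightarrow$(iv). Choose a $B$-linear section $s:A1_X\to G(A1_X)$ of $\mu$ and a $B$-linear retraction $t:A1_X\to B1_X$. Write $can^{-1}(1_X\ot c)=c^{\langle1\rangle}\ot_Bc^{\langle2\rangle}\in1_XA\ot_BA1_X$ and define
\begin{equation}\label{ell}
\ell_X(c)=c^{\langle1\rangle}s(c^{\langle2\rangle}),\qquad\lambda_X(c)=c^{\langle1\rangle}t(c^{\langle2\rangle}).
\end{equation}
The image of $\ell_X(c)$ in $A\ot_BA$ is $can^{-1}(1_X\ot c)$, which gives \eqref{C1}. For $f\in1_YA1_X$, the left $A$-linearity of $can$ gives $f\sw0\,can^{-1}(1_X\ot f\sw1)=1_Y\ot_Bf$. Hence $s_X=s$ and $t_X=t$. This gives \eqref{C2}, \eqref{T} and $t_X(1_X)=1_X$.

\smallskip
(iv)$\Rightarrow$(ii). The maps $s_X$ and $t_X$ are left $B$-linear because $\rho$ is. Applying the counit to \eqref{C1} gives $c^{[1]}c^{[2]}=\varepsilon(c)1_X$. Thus $\mu s_X=id$, and $A1_X$ is projective. The map $t_X:A1_X\to B1_X$ is onto, so $N\ot_BA=0$ forces $N1_X=0$ for all $X$. Hence $A$ is faithfully flat.

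Define $\chi(f\ot c)=fc^{[1]}\ot_Bc^{[2]}$ for $f\in A1_X$. By \eqref{C1}, $can\circ\chi=id$. For $f\in1_YA1_X$, the element $\chi\,can(g\ot_Bf)$ is the image of $g\,s_X(f)$ in $A\ot_BA$. By \eqref{C2}, this equals $g\ot_B\mu s_X(f)=g\ot_Bf$. So $can$ is bijective.
\end{proof}

\begin{example}
For a cleft Galois extension, \cite[Theorem 5]{BBR} gives $f\sw0\Phi'_{XX}(f\sw1)\in B$ for $f\in A1_X$, where $\Phi'$ is the convolution inverse of $\Phi$. Then $\ell_X(c)=\Phi'_{XX}(c\sw1)\ot\Phi_{XX}(c\sw2)$ is a connection. Also $\lambda_X=\Phi'_{XX}$ is a trace, since $t_X(\Phi_{XX}(c))=\varepsilon(c)1_X$. This recovers the equivalence of \cite{BBR}. The extensions in Section \ref{QHS} satisfy Theorem \ref{main} and are not cleft.
\end{example}

\subsection{Conditions for equivariant projectivity}

Let ${}_B\mathscr M^C$ be the category of left $B$-modules with a left $B$-linear $C$-coaction. For $P\in{}_B\mathscr M^C$, we let $C$ coact on the second factor of $G(P)$. We call $P$ \emph{equivariantly projective} if $\mu:G(P)\to P$ splits in ${}_B\mathscr M^C$. Condition (c) below weakens the isomorphism $A1_X\cong B1_X\ot C$ of the cleft case \cite[Proposition 4.14]{BBR}.

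\begin{theorem}\label{equi}
Suppose that $\mathscr L$ is an equivalence, and consider the following conditions:
\begin{itemize}\itemsep0pt
\item[(a)] Each $A1_X$ is equivariantly projective.
\item[(b)] There is a connection with each $\ell_X$ colinear for the coaction on the second factor.
\item[(c)] Each $A1_X$ is a direct summand in ${}_B\mathscr M^C$ of a direct sum of objects $B1_Z\ot C$.
\item[(d)] $M1_X$ is an injective $C$-comodule for every entwined module $M$ and every $X$.
\end{itemize}
Then (a)$\Leftrightarrow$(b)$\Leftrightarrow$(c)$\Rightarrow$(d). All four are equivalent if the algebra $D^*$ is separable for every simple subcoalgebra $D\subseteq C$, in particular if $K$ is perfect.
\end{theorem}

\begin{proof}
The constructions \eqref{C2} and \eqref{ell} preserve colinearity, so (a)$\Leftrightarrow$(b).

\smallskip
(a)$\Rightarrow$(d). Let $s$ be a section of $\mu$ for $A1_X$ in ${}_B\mathscr M^C$. The monomorphism $\rho:M\to M\ot C$ is isomorphic to $\mathscr L(j)$ for a monomorphism $j:N\to N'$. Choose linear left inverses $r_Z:N'1_Z\to N1_Z$ of $j$. Then
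\[
N'\ot_BA1_X\xrightarrow{id\ot s}\bigoplus_ZN'1_Z\ot1_ZA1_X\xrightarrow{\oplus\, r_Z\ot id}\bigoplus_ZN1_Z\ot1_ZA1_X\longrightarrow N\ot_BA1_X
\]
is a colinear left inverse of $\mathscr L(j)$ at $X$. So $M1_X$ is a direct summand of $M1_X\ot C$.

\smallskip
(a)$\Leftrightarrow$(c). Under (a), each $1_ZA1_X$ is injective by (d). Hence $G(A1_X)$, and with it $A1_X$, has the form required in (c). Conversely, $B1_Z\ot C$ has the section $b\ot c\mapsto b\ot(1_Z\ot c)$, and equivariant projectivity passes to sums and summands.

\smallskip
(d)$\Rightarrow$(a). Assume the separability condition and put $P=A1_X$. Let $V$ be a finite dimensional comodule. By \eqref{ind} and (d), $V\ot1_XA$ is projective in $\Ent$. It is finitely generated over $A$ and the objects $1_ZA$ generate $\Ent$, so it is a summand of a finite sum of them. Applying $\Hom_{\Ent}(-,A)$, we see that $P\,\square_CV^*=\Hom^C(V,P)$ is a projective left $B$-module.

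Let $(C_n)$ be the coradical filtration, with $C_{-1}=0$, and put $P_n=\rho^{-1}(P\ot C_n)\cong P\,\square_CC_n$. Since $P$ is injective, we have
\[
Q:=P_n/P_{n-1}\cong P\,\square_C(C_n/C_{n-1}).
\]
The quotient $C_n/C_{n-1}$ is semisimple as a left and as a right comodule. Hence $Q$ is projective over $B$ and semisimple as a comodule. Its isotypic components are $B$-submodules, each with a commuting action of some $D^*$. On each component, we average a $B$-linear section of $\mu$ with a separability idempotent of $D^*$. This gives a section $s_Q:Q\to G(Q)$ in ${}_B\mathscr M^C$.

Let $\Omega$ be the kernel of $\mu:G(P)\to P$. The comodule $1_ZG(P)$ is injective, and $p\mapsto1_Z\ot p$ splits its map to $1_ZP$. Hence $1_Z\Omega$ is injective. Suppose that $s_{n-1}:P_{n-1}\to G(P)$ is a section of $\mu$ over $P_{n-1}$ in ${}_B\mathscr M^C$. We have an exact sequence
\[
0\longrightarrow\Omega\longrightarrow E:=\mu^{-1}(P_n)/s_{n-1}(P_{n-1})\longrightarrow Q\longrightarrow0,
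\]
and colinear sections $\sigma_Z:1_ZQ\to1_ZE$. The composite of $s_Q$ with $G(Q)\to E$, $b\ot x\mapsto b\sigma_Z(x)$, splits this sequence in ${}_B\mathscr M^C$. The preimage in $\mu^{-1}(P_n)$ of its image contains $s_{n-1}(P_{n-1})$ and maps isomorphically onto $P_n$. So $s_{n-1}$ extends to a section over $P_n$. Since $P=\bigcup P_n$, this proves (a).
\end{proof}

\begin{example}
The separability condition cannot be omitted. Let $L/K$ be a finite inseparable field extension, $A=\End_K(L)$ and $C=L^*$, with the coaction given by left multiplication by $L$. Then $B=L$. The canonical map sends $a\ot a'$ to $(x\mapsto axa')\in\Hom_K(L,A)$. It is onto because $A$ is central simple, and bijective by dimension. So $\mathscr L$ is an equivalence, and (d) is clear. Condition (a) would make $L$ a projective $L\ot L$-module, which it is not.
\end{example}

\section{Galois extensions from quantum homogeneous spaces}\label{QHS}

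From now on, $\D$ has one object. Let $H$ be a Hopf algebra with bijective antipode and let $C$ be a quotient of $H$ as a coalgebra and right $H$-module. We write $\bar h$ for the class of $h$ and put $e=\bar1$. Then
\[
\rho(h)=h\sw1\ot\bar h\sw2,\qquad\psi(c\ot h)=h\sw1\ot c\,h\sw2
\]
are a coaction on $H$ and a compatible bijective entwining. Here $M^{co}=\{m\mid\rho(m)=m\ot e\}$, and $B=H^{co}$ is a left coideal subalgebra. By a \emph{relative Hopf module} over $B$, we mean a right $B$-module with a left $H$-coaction for which the action is colinear. Passing to $H^{op,cop}$ gives the conventions of \cite{Sk1}.

\subsection{A singular Podle\'s sphere}

Podle\'s spheres can be defined as the invariants of a skew-primitive element \cite{DK}. M\"uller and Schneider \cite{MS} studied their faithful flatness through the eigenvalues of this element, and proved it when the element acts diagonalizably. We use the same construction at a parameter where it has a Jordan block on the two dimensional module.

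\smallskip
Fix $q\in K^\times$ that is not a root of unity. Let $U=U_q(\mathfrak{sl}_2)$ have generators $E,F,k^{\pm1}$, where $k$ is group-like, $\Delta E=1\ot E+E\ot k$ and $\Delta F=k^{-1}\ot F+F\ot1$. Let $H=\mathcal O_q(SL_2)\subseteq U^*$ be the Hopf algebra of matrix coefficients of finite dimensional $U$-modules of type $1$. We use the following standard facts (see \cite[Chapters 2 and 3]{Ja}). The Hopf algebra $H$ is cosemisimple with bijective antipode. Its simple comodules are the simple type $1$ modules $V_n$ of dimension $n+1$, and
\[
V_n\ot V_1\cong V_1\ot V_n\cong V_{n+1}\oplus V_{n-1}\qquad(V_{-1}=0).
\]
On $V_1$, the elements $k,E,F$ act by $\mathrm{diag}(q,q^{-1})$ and the matrix units $e_{12},e_{21}$. We set
\[
\delta=q-q^{-1},\qquad a_m=q^m+q^{-m},\qquad\Theta=2k+\delta E-q\delta\,kF,\qquad R=K[\Theta]\subseteq U.
\]
Then $a_m=a_n$ only for $m=\pm n$. Further, $\varepsilon(\Theta)=2=a_0$ and
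\begin{equation}\label{cop}
\Delta\Theta=\Theta\ot k+1\ot(\Theta-2k)\in R\ot U.
\end{equation}
Let $K_m$ be the one dimensional space on which $\Theta$ acts by $a_m$.

\begin{lemma}\label{eig}
The eigenvalues of $\Theta$ on $V_n$, with multiplicities, are $a_n,a_{n-2},\dots,a_{-n}$. The $R$-module $V_1$ is a non-split extension of $K_1$ by $K_1$.
\end{lemma}

\begin{proof}
By \eqref{cop}, $\Theta$ acts on $K_m\ot V_1$ by
\begin{equation}\label{mat}
\begin{pmatrix}a_mq&\delta\\-\delta&a_mq^{-1}\end{pmatrix}.
\end{equation}
This matrix has trace $a_{m+1}+a_{m-1}$ and determinant $a_m^2+\delta^2=a_{m+1}a_{m-1}$, so its eigenvalues are $a_{m\pm1}$. The first claim follows by induction: tensor a composition series of the $R$-module $V_n$ with $V_1$ and remove the eigenvalues on $V_{n-1}$. For $m=0$, the matrix has the double eigenvalue $a_1$ and is not scalar.
\end{proof}

The annihilator $I\subseteq H$ of $R$ is a coideal, and it is a right ideal by \eqref{cop}. Put $C=H/I$. This is a subcoalgebra of the finite dual of $R$, so $C$-comodules form a full subcategory of $R$-modules, closed under subquotients. The comodule $Ke$ is $K_0$, and
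\[
B=H^{co}=\{h\in H\mid\Theta\cdot h=2h\},\qquad\text{where }r\cdot h=h\sw1h\sw2(r).
\]

\begin{prop}\label{ff}
The extension $B\subseteq H$ is $C$-Galois and faithfully flat on both sides, and $H$ is an injective $C$-comodule.
\end{prop}

\begin{proof}
Every $C$-comodule embeds in a sum of copies of $C$, and so is a subquotient of a sum of modules $V_n$. By Lemma \ref{eig}, it is the sum of its generalized eigenspaces for the $a_m$. Since $a_0$ has multiplicity at most one on each $V_n$, the generalized eigenspace for $a_0$ is an eigenspace. Hence $K_0$ is both a projective and an injective $C$-comodule.

The category of $H$-comodules acts on the category of $C$-comodules, where $N\ot V$ has the coaction $n\ot v\mapsto n\sw0\ot v\sw0\ot n\sw1v\sw1$. For finite dimensional $V$, the functor $-\ot V$ has exact adjoints on both sides, given by the two duals of $V$. Hence $V_n=K_0\ot V_n$ is a projective and injective $C$-comodule. In particular, $H$ is injective. The simple $C$-comodules are the $K_m$ with $m\geq 0$, and $K_m$ is a quotient of $V_m$. By induction on length, every finite dimensional $C$-comodule is thus a quotient of a finite dimensional $H$-comodule $V$. For such $V$, the map
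\begin{equation}\label{triv}
V\ot H\longrightarrow H^{\dim V},\qquad v\ot h\mapsto v\sw0\ot v\sw1h
\end{equation}
is an isomorphism of entwined modules, by the fundamental theorem of Hopf modules. So $H$ generates the category of entwined modules. It is projective by \eqref{ind}, because $H=K_0\ot H$. By Lemma \ref{descent}, the extension is $C$-Galois and left faithfully flat.

For the other side, we replace $H$ and $U$ by $H^{op}$ and $U^{cop}$, and $\Theta$ by
\[
\Theta'=2-k^{-1}(\Theta-2)=2k^{-1}-\delta k^{-1}E+q\delta F.
\]
In $U^{cop}$, this element satisfies \eqref{cop} with $k^{-1}$ in place of $k$. The matrix \eqref{mat} becomes $\left(\begin{smallmatrix}a_mq^{-1}&-q^{-1}\delta\\ q\delta&a_mq\end{smallmatrix}\right)$, which has the same trace and determinant. Also, $\Theta'\cdot h=2h$ exactly when $h\in B$. The argument above therefore shows that $H^{op}$ is left faithfully flat over $B^{op}$.
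\end{proof}

Let $u=(u_{ij})$ be the matrix of coefficients of $V_1$, so that the coaction is $v_j\mapsto\sum_iv_i\ot u_{ij}$. The matrix $\nu=\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$ of $\delta^{-1}(\Theta-a_1)$ is a $C$-colinear endomorphism of $V_1$ with cokernel $K_1$. Under \eqref{triv}, $\nu\ot id$ becomes left multiplication on $H^2$ by
\[
(b_{ij})=u\,\nu\,u^{-1}.
\]
This is an endomorphism of the entwined module $H^2$, so $b_{ij}\in B$. Since $u^{-1}=(S(u_{ij}))$, we have
\begin{equation}\label{Db}
\Delta(b_{ij})=\sum_{r,s}u_{ir}S(u_{sj})\ot b_{rs}.
\end{equation}
Let $W=t_1B\oplus t_2B$ be a free right $B$-module. It is a relative Hopf module with coaction determined by $t_i\mapsto\sum_rS(u_{ri})\ot t_r$. We put
\[
y_j=\sum_it_ib_{ij},\qquad Y=y_1B+y_2B\subseteq W.
\]
By \eqref{Db}, the coaction sends $y_j$ to $\sum_sS(u_{sj})\ot y_s$. Hence $W/Y$ is a relative Hopf module.

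\begin{theorem}\label{sphere}
The two-sided faithfully flat $C$-Galois extension $B\subseteq H$ is not equivariantly projective. The relative Hopf module $W/Y$ is not flat over $B$.
\end{theorem}

\begin{proof}
Since $H$ is cosemisimple, $K1$ is an $H$-comodule summand of $H$. Hence each $C$-comodule $N$ is a comodule retract of $N\ot H$, naturally in $N$. By Lemma \ref{eig}, $K_1$ is not injective, and so neither is the comodule underlying the entwined module $K_1\ot H$. The first claim follows from (a)$\Rightarrow$(d) in Theorem \ref{equi}.

If the finitely presented module $W/Y$ were flat, it would be projective. Then
\[
\mathscr L(W/Y)\cong\mathrm{Coker}(\nu\ot id)=K_1\ot H
\]
would be a projective entwined module, and $V_1\ot H\to K_1\ot H$ would split. Its retract $V_1\to K_1$ would then split too, contrary to Lemma \ref{eig}.
\end{proof}

\subsection{Faithful flatness on one side only}

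We now build the inclusion $Y\subseteq W$ into a larger Hopf algebra. Skryabin \cite{Sk2} also turns a non-projective Hopf module into a failure of flatness, by a different free construction. Let $\tH=H*K\langle t_1,t_2\rangle$ be the free product of algebras, with
\[
\Delta(t_i)=t_i\ot1+\sum_rS(u_{ri})\ot t_r,\qquad\varepsilon(t_i)=0.
\]
This is a bialgebra, graded by $\deg H=0$ and $\deg t_i=1$, so its coradical lies in $H$. A linear map is convolution invertible when its restriction to the coradical is \cite[Lemma 5.2.10]{Mo}. Applying this to the identity maps of $\tH$ and $\tH^{cop}$, we see that $\tH$ is a Hopf algebra with bijective antipode.

We regard $W$ as a subspace of $\tH$. Let $\tB$ be the subalgebra generated by $B$, $y_1$ and $y_2$. By \eqref{Db},
\[
\Delta(y_j)=\sum_i(t_i\ot1)\Delta(b_{ij})+\sum_sS(u_{sj})\ot y_s\in\tH\ot\tB,
\]
so $\tB$ is a left coideal subalgebra. Multiplication gives the decompositions
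\begin{equation}\label{words}
\tH=\bigoplus_{n\ge0}H\ot(t_1H\oplus t_2H)^{\ot n},\qquad\tB=\bigoplus_{n\ge0}B\ot Y^{\ot n}.
\end{equation}

\begin{lemma}\label{left}
The left $\tB$-module $\tH$ is projective and has $\tB$ as a direct summand.
\end{lemma}

\begin{proof}
By Proposition \ref{ff} and Theorem \ref{main}, $H=B\oplus H_+$ for a projective left $B$-module $H_+$. By \eqref{words}, $\tH$ is left projective over $B$. Hence $Y\ot_B\tH$ embeds in $W\ot_B\tH=t_1\tH\oplus t_2\tH$, with image $Y\tH$. Let $Q$ be a graded vector space complement of this image. The positive degree part of $\tH$ is $H\ot(Y\tH\oplus Q)$. Therefore
\[
\tH=P\oplus\big(B\ot(Y\ot_B\tH)\big),\qquad\text{where }P=H\oplus(H\ot Q)\oplus(H_+\ot Y\tH).
\]
Here $P$ is a graded projective left $B$-module with $B$ as a summand. From $\tB=B\oplus\big(B\ot(Y\ot_B\tB)\big)$, we also get
\[
\tB\ot_BP=P\oplus\big(B\ot(Y\ot_B\tB\ot_BP)\big).
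\]
In these decompositions, the multiplication $m:\tB\ot_BP\to\tH$ equals $id_P\oplus(id_B\ot id_Y\ot m)$. Since $Y$ has degree one, $m$ is bijective by induction on the degree. The result follows.
\end{proof}

\begin{theorem}\label{onesided}
Put $\tB^+=\tB\cap\ker\varepsilon$ and $\tC=\tH/\tB^+\tH$. Then $\tH$ is a left faithfully flat $\tC$-Galois extension of $\tB$. It is neither a flat right $\tB$-module nor an injective right $\tC$-comodule.
\end{theorem}

\begin{proof}
Left faithful flatness follows from Lemma \ref{left}. The coaction is left $\tB$-linear, and the map $\tH\ot_{\tB}\tH\to\tH\ot\tC$, $x\ot h\mapsto x\rho(h)$, has inverse $x\ot\bar h\mapsto xS(h\sw1)\ot h\sw2$. A coinvariant element $x$ thus satisfies $1\ot_{\tB}x=x\ot_{\tB}1$. Applying a left $\tB$-linear retraction $\tH\to\tB$ to the second factor gives $x\in\tB$. So $\tH$ is $\tC$-Galois over $\tB$.

\smallskip
By Theorem \ref{sphere}, there is a left $B$-module $N$ for which $Y\ot_BN\to W\ot_BN$ is not injective. By \eqref{words}, $\tB=B\oplus(\tB\ot Y)$ as a right $B$-module. Hence
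\[
\tB\ot(Y\ot_BN)\longrightarrow\tB\ot_BN,\qquad x\ot y\ot n\mapsto xy\ot n
\]
is a monomorphism of left $\tB$-modules. The functor $\tH\ot_{\tB}-$ takes it to the composite
\[
\tH\ot(Y\ot_BN)\longrightarrow\tH\ot(W\ot_BN)\longrightarrow\tH\ot_BN,
\]
whose first arrow is not injective. So $\tH$ is not right flat over $\tB$.

\smallskip
Suppose finally that $\tH$ is an injective $\tC$-comodule. Then there is a colinear map $\gamma:\tC\to\tH$ with $\gamma(e)=1$. Define $\pi(x)=\gamma\big(eS^{-1}(x\sw2)\big)x\sw1$. We have
\[
\rho(\pi(x))=\gamma\big(eS^{-1}(x\sw4)\big)x\sw1\ot eS^{-1}(x\sw3)x\sw2=\pi(x)\ot e,
\]
so $\pi(x)\in\tB$. For $b\in\tB$, we have $eb=\varepsilon(b)e$ and hence $eS^{-1}(b)=e\,b\sw2S^{-1}(b\sw1)=\varepsilon(b)e$. Since $\Delta(b)\in\tH\ot\tB$, it follows that $\pi(xb)=\pi(x)b$. Also $\pi(1)=1$. Using the projection onto degree one, we obtain a right $B$-linear retraction
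\[
W\subseteq\tH\xrightarrow{\ \pi\ }\tB\longrightarrow B\ot Y\xrightarrow{\varepsilon\ot id}Y.
\]
Then $W/Y$ is projective, which contradicts Theorem \ref{sphere}.
\end{proof}

\section{Hopf--Galois extensions with non-bijective antipode}

In this section, $K$ is any field and $H$ is Takeuchi's free Hopf algebra on the $2\times2$ matrix coalgebra \cite{Ta}. It has generators $x^r_{ij}$, for $r\ge0$ and $i,j\in\{1,2\}$, with defining relations and structure maps
\[
\sum_ax^r_{ia}x^{r+1}_{ja}=\delta_{ij}=\sum_ax^{r+1}_{ai}x^r_{aj},\qquad\Delta(x^r_{ij})=\sum_ax^r_{ia}\ot x^r_{aj},\qquad S(x^r_{ij})=x^{r+1}_{ji}.
\]
We need a basis of the kind used by Chirvasitu \cite{Ch}. Put $p(r)=1$ for even $r$ and $p(r)=2$ for odd $r$. A word in the generators is \emph{normal} if it has no factor of the form
\begin{equation}\label{lead}
x^r_{i,p(r)}\,x^{r+1}_{j,p(r)}\qquad\text{or}\qquad x^{r+1}_{p(r),i}\,x^r_{p(r),j}.
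\end{equation}
The normal words form a basis of $H$. To check this, well-order the generators so that $x^r_{i,p(r)}>x^r_{i,3-p(r)}$ and $x^{r+1}_{p(r),i}>x^{r+1}_{3-p(r),i}$, and order words by length and then lexicographically. The words \eqref{lead} are the leading terms of the relations. With $x_{ij}=x^r_{ij}$, $y_{ij}=x^{r+1}_{ji}$ and $p=p(r)$, the relations are the matrix identities $xy=1=yx$. Since $p(r)\ne p(r+1)$, the only overlaps are $x_{ip}y_{pp}x_{pj}$ and $y_{ip}x_{pp}y_{pj}$. They are resolved by $(xy-1)x=x(yx-1)$ and $(yx-1)y=y(xy-1)$, so the diamond lemma \cite{Be} applies.

\smallskip
Let $V$ be the simple two dimensional comodule with matrix $(x^0_{ij})$. The dual $N^*$ of a finite dimensional comodule $N$ is formed using $S$, so that evaluation $N^*\ot N\to K$ and coevaluation $K\to N\ot N^*$ are colinear. All $\Ext$ groups below are taken in $H$-comodules.

\begin{lemma}\label{vanish}
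For every comodule $N$, we have $(N\ot V)^{co}=0$ and $\Ext^1(K,N\ot V)=0$.
\end{lemma}

\begin{proof}
Let $D$ be the span of the $x^0_{ij}$, and let $H'$ be the span of the normal words with no superscript $0$. These are subcoalgebras with $D\cap H'=0$ and $S(H)\subseteq H'$. We claim that
\begin{equation}\label{claim}
\Delta(h)\in D\ot H+H\ot H'\quad\Longrightarrow\quad h\in D\oplus H'.
\end{equation}
Subtracting an element of $D\oplus H'$, we may assume that all normal words in $h$ have length at least two and contain a superscript $0$. We must show that $h=0$. Write words as $x^w_{IJ}$, where $w$, $I$, $J$ are the strings of superscripts, first indices and second indices. Then $\Delta(x^w_{IJ})=\sum_Lx^w_{IL}\ot x^w_{LJ}$.

Suppose that $x^w_{IJ}$ is a longest normal word in $h$, and let $L_0=(1,2,1,2,\dots)$ have the same length. The first condition in \eqref{lead} involves only superscripts and second indices, and the second only superscripts and first indices. Modulo shorter words, a reduction changes the sign and replaces one pair of equal adjacent indices by the other such pair. It therefore never applies to the string $L_0$ and never produces it. Hence the basis tensor $x^w_{IL_0}\ot x^w_{L_0J}$ occurs in $\Delta(h)$ with the coefficient that $x^w_{IJ}$ has in $h$. This is impossible for an element of $D\ot H+H\ot H'$, which proves \eqref{claim}.

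The functors $\Ext^i(K,-)$ are computed by the cobar complex and so commute with direct limits. We may thus take $N$ finite dimensional. The exact functor $N^*\ot-$ is left adjoint to the exact functor $N\ot-$, so $\Ext^i(K,N\ot V)=\Ext^i(N^*,V)$. The coefficients of $N^*$ lie in $H'$ and those of $V$ in $D$. Hence $\Hom^H(N^*,V)=0$. In an extension $0\to V\to N'\to N^*\to0$, the coefficients in the off-diagonal block satisfy the hypothesis of \eqref{claim}. So $N'$ is a comodule over the direct sum of coalgebras $D\oplus H'$, and the extension splits.
\end{proof}

Let $T$ be the direct sum of countably infinitely many copies of the injective hull of each nontrivial simple comodule. Since $H$ has countable dimension, so does $T$. The comodule $T$ is nonzero and injective, and $T^{co}=0$. Every injective comodule of at most countable dimension with no nonzero coinvariants is a direct summand of $T$.

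The functor $T\ot-$ on comodules preserves colimits, so it has a right adjoint. Let $A$ be the value of this adjoint at $T$. Thus there is a colinear map $T\ot A\to T$, $t\ot a\mapsto ta$, inducing bijections
\begin{equation}\label{inner}
\Hom^H(X,A)\cong\Hom^H(T\ot X,T)
\end{equation}
for all comodules $X$. As for any internal endomorphism object, $A$ is an algebra in $H$-comodules and $T$ is a right $A$-module in $H$-comodules. In other words, $A$ is a comodule algebra and $T$ is an entwined module for the compatible entwining $\psi(h\ot a)=a\sw0\ot ha\sw1$. The coinvariants $B=A^{co}$ are the colinear endomorphisms of $T$, acting on the right.

\smallskip
Call a comodule \emph{good} if it has the form $N\ot V$ with $N$ finite dimensional. Every finite dimensional comodule $N$ is a quotient of the good comodule $N\ot V^*\ot V$.

\begin{lemma}\label{compose}
For a good comodule $X$ and an injective comodule $E$, composition gives a bijection
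\[
\Hom^H(T\ot X,T)\ot_B\Hom^H(T,E)\longrightarrow\Hom^H(T\ot X,E).
\]
\end{lemma}

\begin{proof}
Take the start $0\to T\ot X\to I^0\to I^1$ of a minimal injective resolution. The $I^j$ have at most countable dimension, and $(I^j)^{co}=\Ext^j(K,T\ot X)=0$ by Lemma \ref{vanish}. So they are summands of $T$. The map in question is bijective when $T\ot X$ is replaced by $T$, and hence also when it is replaced by $I^0$ or $I^1$. Since $T$ and $E$ are injective, both sides take the above sequence to a right exact sequence. The result follows.
\end{proof}

\begin{theorem}\label{nonflat}
The algebra $A$ is an $H$-Galois extension of $B$ and an injective $H$-comodule. It is not a flat left $B$-module, and $\mathscr L$ is not an equivalence.
\end{theorem}

\begin{proof}
The right side of \eqref{inner} is exact in $X$, so $A$ is injective. For a finite dimensional comodule $N$, put $P=\Hom^H(N,A)$ and consider
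\[
\kappa:A\ot_BP\longrightarrow\Hom_K(N,A)=A\ot N^*,\qquad a\ot f\mapsto af(-).
\]
If $N$ is the linear dual of a finite dimensional subcoalgebra $D\subseteq H$, regarded as a left comodule, then $P=A\,\square_HD\cong\rho^{-1}(A\ot D)$. In that case, $\kappa$ is the map $A\ot_B\rho^{-1}(A\ot D)\to A\ot D$ given by $a\ot a'\mapsto a\rho(a')$. The direct limit of these maps is $can$. It therefore suffices to show that $\kappa$ is always bijective.

Let $\widetilde\kappa:A\ot P\to A\ot N^*$ be the lift of $\kappa$. It is colinear when $P$ has the trivial coaction. The functor $-\ot N^*$ is right adjoint to the exact functor $-\ot N$, so $E=T\ot N^*$ is injective. This adjunction and \eqref{inner} give
\[
P\cong\Hom^H(T,E),\qquad\Hom^H(X,A\ot N^*)\cong\Hom^H(T\ot X\ot N,T)\cong\Hom^H(T\ot X,E).
\]
For good $X$, these identify the map
\[
\kappa_X:\Hom^H(X,A)\ot_BP\longrightarrow\Hom^H(X,A\ot N^*)
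\]
induced by $\widetilde\kappa$ with the map of Lemma \ref{compose}. Indeed, both send $g\ot f$ to $t\ot x\ot n\mapsto tg(x)f(n)$. So $\kappa_X$ is bijective.

Every element of a comodule lies in the image of a colinear map from a good comodule. Applied to $A\ot N^*$, this shows that $\kappa$ is onto. Applied to $\ker\widetilde\kappa$, it shows that each $\xi\in\ker\widetilde\kappa$ equals $g(x)$ for some good $X$, some $x\in X$ and some
\[
g\in\Hom^H(X,A\ot P)=\Hom^H(X,A)\ot P\qquad\text{with }\widetilde\kappa g=0.
\]
As $\kappa_X$ is injective, $g$ vanishes in $\Hom^H(X,A)\ot_BP$. Evaluating at $x$, we find that $\xi$ vanishes in $A\ot_BP$. Hence $\kappa$ is injective, and the extension is $H$-Galois.

Finally, $T$ is a nonzero entwined module with $T^{co}=0$. The counit at $T$ is therefore not bijective, and $\mathscr L$ is not an equivalence. By Lemma \ref{descent}(a), $A$ is not left flat over $B$.
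\end{proof}

\end{document}
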